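# A short elementary proof of the Pensky–Sapatinas rate theorem for functional deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pensky and Sapatinas proved minimax lower and upper bounds over Besov balls for continuous and discrete functional deconvolution. They deduced a criterion for the two models to have the same rates under every sampling design. We give a short proof of these three results, for the same estimator and the full range of parameters. All the lower bounds follow from one Cauchy–Schwarz inequality, averaged over pairs of supports that differ in one point. The upper bounds follow from one Gaussian integral and one geometric sum. No testing lemma, packing construction, concentration theorem or oracle inequality is imported.

## 1. Known results and what is new

The main result of [1] consists of its Theorem 1 (lower bounds), Theorem 2 (upper bounds for block thresholding) and Theorem 3 (equivalence of rates). Its later theorems apply these bounds to particular kernels and designs, and are not reproved here.

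The uniform case was treated earlier in [2], and the bounds were extended to long-range dependent noise in [3]. Two other arguments cover parts of the same ground, with different estimators.

- Navarro, Chesneau, Fadili and Sassi [4] treat polynomially decaying kernels in the dense regime. They verify moment and concentration conditions and then invoke a general block thresholding theorem.
- Johnstone and Paul [5] obtain exact rates in a polynomially ill-posed sequence model, using a model selection oracle inequality. Their rates are sharper than those of [1] by logarithmic factors in some regimes.

What is new here is the proof.

| Step | In [1] | Here |
|---|---|---|
| Lower bound | A sparse and a dense construction, each with its own likelihood computation and imported lemma | One construction and one averaging step |
| Control of the noise | A fourth-moment lemma, and a deviation lemma based on Gaussian concentration | The identity $\mathbb E e^{3Z^2/8}=2$ for $Z\sim N(0,1)$ |
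| Summing the risk | Six terms, with a different splitting in each of three regimes | One sum, split the same way in all regimes |

The proof also lowers the admissible threshold constant from $4(\sqrt6+1)^2\approx47.6$ to $32$.

The ingredients are classical. The two-point step in Lemma 1 is the constrained risk argument of Brown and Low [6], and summing two-point bounds over coordinates is Assouad's idea [7]. I do not know an earlier use of their combination on two adjacent layers of the cube, which is what produces the sparse logarithm. Duchi and Wainwright [8] avoid packings in another way, through a variant of Fano's inequality. Comparing block thresholding with an ideal block risk, as in Lemma 2, follows Cai [9, 10].

## 2. Setting and statement

### The models

Let $f\in L^2[0,1]$ be real and periodic, with Fourier coefficients $f_m$. For $u$ in a compact interval $U$, let $g(u,\cdot)$ be a known real, integrable, periodic kernel whose Fourier coefficients $g_m(u)$ are continuous in $u$. As in [1, (2.1)–(2.2)], the continuous and discrete models are
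$$
y_m(u)=g_m(u)f_m+n^{-1/2}z_m(u),\qquad u\in U,
$$
$$
y_m(u_l)=g_m(u_l)f_m+N^{-1/2}z_{ml},\qquad l=1,\dots,M,\quad n=NM.
$$
The $z$'s are Fourier coefficients of real Gaussian white noise, independent across the channels $l$. The design $(M,u_1,\dots,u_M)$ may depend on $n$. If $U$ is a point, the continuous model means the discrete model with $M=1$. In the two models put, respectively,
$$
\tau(m)=\int_U|g_m(u)|^2du,\qquad \tau(m)=\frac1M\sum_l|g_m(u_l)|^2 .
$$

We use two facts, both immediate from Parseval's identity. Let $h$ be a real trigonometric polynomial.

First, $\Lambda=dP_{f+h}/dP_f$ equals $\exp(\sqrt{I(h)}\,Z-I(h)/2)$ with $Z\sim N(0,1)$ under $P_f$, so that
$$
\mathbb E_f\Lambda^2=e^{I(h)},\qquad\text{where } I(h)=n\sum_m\tau(m)|h_m|^2. \tag{1}
$$

Second, when $\tau>0$, let $F_m=\int\overline{g_m}\,y_m\,du\big/\int|g_m|^2du$, with sums over $l$ in the discrete model. Then
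$$
\sum_mF_m\overline{h_m}\ \sim\ N\Big(\langle f,h\rangle,\ \sum_m\frac{|h_m|^2}{n\tau(m)}\Big). \tag{2}
$$

### The Besov ball

We use the orthonormal periodized Meyer basis [11]. Its $2^j$ scaling functions at level $j$ have frequencies $|m|\le2^j$. The set $C_j$ of frequencies of the wavelets $\psi_{ji}$, $0\le i<2^j$, lies in $\{2^j/3\le|m|\le2^{j+2}/3\}$.

Fix $1\le p,q\le\infty$ and $A>0$, and put
$$
r=\min(p,2),\qquad s'=s+\tfrac12-\tfrac1p,\qquad s^*=s+\tfrac12-\tfrac1r=\min(s,s').
$$
Let $\theta_j=(\langle f,\psi_{ji}\rangle)_i$ and $a_j=2^{js'}\|\theta_j\|_p$. The Besov ball and the minimax risk are
$$
\mathcal B=\{f:|f_0|+\|(a_j)_{j\ge0}\|_q\le A\},\qquad R_n=\inf_{\tilde f}\sup_{f\in\mathcal B}\mathbb E\|\tilde f-f\|^2 .
$$
Starting the norm at another fixed level changes nothing below. By Hölder's inequality, every $f\in\mathcal B$ satisfies
$$
\|\theta_j\|_2\le\|\theta_j\|_r\le a_j2^{-js^*}\le A2^{-js^*}. \tag{3}
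$$

### The rates

A *weight* is a function
$$
w(m)=\bar m^{-2\nu}(\ln\bar m)^{-\lambda}\exp(-\alpha\bar m^\beta),\qquad \bar m=\max(|m|,2),
$$
where $\nu,\lambda\in\mathbb R$, $\alpha\ge0$, $\beta>0$, and $\nu>0$ if $\alpha=0$. Using $\bar m$ gives the conditions of [1] a meaning at $|m|\le1$.

Let $\varepsilon_n>0$ satisfy $n_*:=n\varepsilon_n\to\infty$, and write
$$
\ell=\ln n_*,\qquad \eta=\ell^\lambda/n_*,\qquad d=\nu(2-r)-rs^*.
$$
For $s^*>0$, the number $d$ has the same sign as the quantity $\nu(2-p)-ps^*$ used in [1], and $d\ge0$ forces $p<2$. Define $\rho_n$ and $\varrho$ as follows.

| Case | $\rho_n$ | $\varrho$ |
|---|---|---|
| $\alpha=0,\ d<0$ | $\eta^{2s/(2s+2\nu+1)}$ | $(2/r-1)(2\nu+1)/(2s+2\nu+1)$ |
| $\alpha=0,\ d=0$ | $(\ell\eta)^{s^*/(s^*+\nu)}$ | $(1-p/q)_+$ |
| $\alpha=0,\ d>0$ | $(\ell\eta)^{s^*/(s^*+\nu)}$ | $0$ |
| $\alpha>0$ | $\ell^{-2s^*/\beta}$ | $0$ |

### The estimator

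The estimator $\hat f$ of [1] estimates each basis coefficient by (2). It keeps the scaling coefficients at level $j_0$ and discards all levels $j\ge J$. Each level $j_0\le j<J$ is cut into consecutive blocks of length $\ln n$, the last possibly shorter. A block is kept if its estimated Euclidean norm is at least $t_j$, and is set to zero otherwise. The parameters are
$$
2^{j_0}=\ell,\qquad 2^J=n_*^{1/(2\nu+1)},\qquad t_j^2=\mu^2\ell\,2^{2\nu j}j^\lambda/n_*\qquad(\alpha=0),
$$
$$
2^{j_0}=2^J=\tfrac3{8\pi}\big(\ell/(2\alpha)\big)^{1/\beta}\qquad(\alpha>0).
$$
Integers may be rounded either way.

If $\alpha=0$ and $\tau\gtrsim\varepsilon_nw$, there is a constant $c_1$ with
$$
\max_{m\in C_j}\frac1{n\tau(m)}\le v_j:=c_12^{2\nu j}j^\lambda/n_*\qquad(j\ge j_0). \tag{4}
$$
This is the constant $c_1$ of [1]. That paper displays the bound for the average over $C_j$, but uses it for the maximum in the proof of its Lemma 2.

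Throughout, $n$ is large. Implied constants depend only on the fixed parameters and on the constants in the hypotheses.

### Theorem ([1], Theorems 1–3)

**(A)** *If $s>(1/p-1/2)_+$ and $\tau\lesssim\varepsilon_nw$, then $R_n\gtrsim\rho_n$.*

**(B)** *Let $s>1/r$ and $\tau\gtrsim\varepsilon_nw$. If $\alpha=0$, assume also that $n^{h_2}\le n_*\le n^{1+h_1}$ for some $h_1>0$ and $h_2\in(0,1)$, and that $\mu^2\ge32c_1/h_2$. Then*
$$
\sup_{f\in\mathcal B}\mathbb E\|\hat f-f\|^2\lesssim\rho_n\ell^{\varrho}.
$$

**(C)** *Let $w_1,w_2$ be weights with $\lambda=0$ and parameters $(\nu_1,\alpha_1,\beta_1)$, $(\nu_2,\alpha_2,\beta_2)$. Suppose there are $u_*,u^*\in U$ such that, for all $m$ and $u$,*
$$
w_2(m)\asymp|g_m(u_*)|^2\lesssim|g_m(u)|^2\lesssim|g_m(u^*)|^2\asymp w_1(m).
$$
*The rates given by (A) and (B) in the discrete model are independent of the design, and coincide with those of the continuous model, if and only if*
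$$
(\alpha_1\alpha_2>0\text{ and }\beta_1=\beta_2)\quad\text{or}\quad(\alpha_1=\alpha_2=0\text{ and }\nu_1=\nu_2). \tag{E}
$$

In (B) with $\alpha=0$ we have $\ell\asymp\ln n$, so the bound is the one stated in [1].

## 3. Proof of (A)

**Lemma 1.** *Let $\psi_1,\dots,\psi_D$ be distinct wavelets of level $j$ with $I(\psi_i)\le I$. For every integer $1\le k\le D/2$,*
$$
R_n\ge\frac{k\gamma^2}6,\qquad\text{where }\ \gamma^2=\min\Big\{A^22^{-2js'}k^{-2/p},\ \frac{\ln(D/k)}{I}\Big\}.
$$

*Proof.* For $|S|\le k$, the function $f_S=\gamma\sum_{i\in S}\psi_i$ lies in $\mathcal B$. Take any estimator $\tilde f$ with maximal risk $R<\infty$. Put
$$
T_i=\langle\tilde f,\psi_i\rangle,\qquad e(S,i)=\mathbb E_{f_S}(T_i-\gamma1_{i\in S})^2 .
$$
Bessel's inequality gives $\sum_ie(S,i)\le R$.

Let $|S|=k-1$, $i\notin S$ and $S'=S\cup\{i\}$. With $\Lambda=dP_{f_{S'}}/dP_{f_S}$,
$$
\gamma=\mathbb E_{f_{S'}}(\gamma-T_i)+\mathbb E_{f_S}(\Lambda T_i).
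$$
By (1), $\mathbb E_{f_S}\Lambda^2\le e^{\gamma^2I}\le D/k$. Cauchy–Schwarz therefore gives
$$
\gamma^2\le2e(S',i)+\frac{2D}k\,e(S,i).
$$
Average this over all such pairs $(S,i)$. Given $S'$, the index $i$ is uniform on $k$ points. Given $S$, it is uniform on $D-k+1>D/2$ points. Hence $\gamma^2\le2R/k+4R/k$. ∎

Apply the lemma to all of level $j$, with $I=I_j:=n\max_{C_j}\tau$. The choices $k=2^{j-1}$ and $k=1$ give
$$
R_n\gtrsim\min\{2^{-2js},\,2^j/I_j\},\qquad R_n\gtrsim\min\{2^{-2js'},\,j/I_j\}. \tag{5}
$$
It remains to choose $j$.

Let $\alpha=0$. Then $1/I_j\gtrsim\eta2^{2\nu j}$ whenever $j\asymp\ell$. If $d<0$, use the first bound with $2^{(2s+2\nu+1)j}\asymp1/\eta$. If $d\ge0$, then $s'=s^*$, and we use the second bound with $2^{2(s^*+\nu)j}\asymp1/(\ell\eta)$. In each case $j\asymp\ell$ and both entries of the minimum are $\gtrsim\rho_n$.

Let $\alpha>0$. Take the least $j$ with $\alpha(2^j/3)^\beta\ge2\ell$. Then $2^j\asymp\ell^{1/\beta}$ and $I_j\le n_*\ell^{O(1)}e^{-2\ell}\le1$. So (5) gives
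$$
R_n\gtrsim\max\{2^{-2js},2^{-2js'}\}=2^{-2js^*}\asymp\rho_n.\qquad∎
$$

## 4. Proof of (B)

**Lemma 2.** *Let $\theta\in\mathbb R^b$, and let $\xi$ be a centered Gaussian vector with covariance at most $v\,\mathrm{Id}$. Let $L>0$, $b\le L+1$ and $t\ge\sqrt{32Lv}$. Then $\hat\theta=(\theta+\xi)1\{\|\theta+\xi\|\ge t\}$ satisfies*
$$
\mathbb E\|\hat\theta-\theta\|^2\le9\min(\|\theta\|^2,t^2)+144\,ve^{-L}.
$$

*Proof.* The error $\|\hat\theta-\theta\|$ is always at most $t+\|\xi\|$. If $\|\xi\|>t/2$, it is therefore at most $3\|\xi\|$.

Suppose $\|\xi\|\le t/2$. If $\|\theta\|<t/2$, then $\hat\theta=0$ and the error is $\|\theta\|$. Otherwise the error is at most $3t/2\le3\min(\|\theta\|,t)$. So, with $X=\|\xi\|^2/v$, in all cases
$$
\|\hat\theta-\theta\|^2\le9\min(\|\theta\|^2,t^2)+9vX1\{X>8L\}.
$$
Diagonalizing the covariance gives $\mathbb Ee^{3X/8}\le(\mathbb Ee^{3Z^2/8})^b=2^b\le2e^L$. Since $X1\{X>8L\}\le8e^{X/8}\cdot e^{X/4-2L}$, we get $\mathbb E[X1\{X>8L\}]\le16e^{-L}$. ∎

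### Reduction to a deterministic sum

Write $\theta_B$ for the part of $\theta_j$ in a block $B$, and put
$$
Q_j=\sum_B\min(\|\theta_B\|_2^2,t_j^2)\quad(j_0\le j<J),\qquad Q_j=\|\theta_j\|_2^2\quad(j\ge J).
$$
We claim that, uniformly in $f\in L^2$,
$$
\mathbb E\|\hat f-f\|^2\le9\sum_{j\ge j_0}Q_j+o(\rho_n). \tag{6}
$$

By (2), the scaling coefficients contribute at most $2^{j_0}\max_{|m|\le2^{j_0}}1/(n\tau(m))$. This is at most $\ell^{O(1)}/n_*$ if $\alpha=0$, and at most $\ell^{O(1)}n_*^{-1/2}$ if $\alpha>0$. In both cases it is $o(\rho_n)$.

Blocks occur only if $\alpha=0$. By (2) and (4), the noise in a block of level $j$ has covariance at most $v_j\,\mathrm{Id}$. Take $L=\ell/h_2\ge\max(\ell,\ln n)$. The condition on $\mu$ says that $t_j^2\ge32Lv_j$, so Lemma 2 applies. Its remainders add up to at most
$$
144e^{-\ell}\sum_{j_0\le j<J}2^jv_j\le\ell^{O(1)}/n_*=o(\rho_n).
$$
This proves (6).

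### The sum

Let $f\in\mathcal B$. If $\alpha>0$, then (3) gives $\sum_{j\ge j_0}Q_j\lesssim2^{-2j_0s^*}\asymp\rho_n$, and we are done.

Let $\alpha=0$. Define a function $V$ and real numbers $j_1,j_2$ by
$$
V(x)=(\ell\eta)^{1-r/2}2^{dx},\qquad2^{(2s+2\nu+1)j_1}=\frac{\ell^{2/r-1}}\eta,\qquad2^{2(s^*+\nu)j_2}=\frac1{\ell\eta}.
$$
Since $d=2\nu+1-\frac r2(2s+2\nu+1)=(2-r)(s^*+\nu)-2s^*$,
$$
V(j_1)=\eta2^{(2\nu+1)j_1},\qquad V(j_2)=2^{-2s^*j_2}.
$$
The assumption $s>1/r$ gives $2s+2\nu+1>2s^*+2\nu>2\nu+1$. Hence $j_0<j_1<j_2<J$ for large $n$, and $j_1\asymp j_2\asymp\ell$.

*Levels $j\le j_1$.* There are $O(2^j/\ell)$ blocks at level $j$, so $Q_j\lesssim2^{(2\nu+1)j}j^\lambda/n_*$. These bounds grow geometrically, so their sum is $\lesssim V(j_1)$.

*Levels $j_1<j\le j_2$.* Here $t_j^2\asymp\ell\eta2^{2\nu j}$. Also $\min(\|\theta_B\|_2^2,t_j^2)\le t_j^{2-r}\|\theta_B\|_r^r$. So (3) gives $Q_j\le t_j^{2-r}\|\theta_j\|_r^r\lesssim V(j)a_j^r$.

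*Levels $j>j_2$.* By (3), $Q_j\le A^22^{-2js^*}$, and the sum is $\lesssim V(j_2)$.

Altogether,
$$
\sum_{j\ge j_0}Q_j\lesssim V(j_1)+\sum_{j_1<j\le j_2}V(j)a_j^r+V(j_2).
$$
The sequence $V(j)$ is geometric with ratio $2^d$, and $a_j\le A$.

- If $d<0$, the right side is $\lesssim V(j_1)=\rho_n\ell^\varrho$.
- If $d>0$, it is $\lesssim V(j_2)=\rho_n$.
- If $d=0$, then $r=p$ and $V\equiv\rho_n$. The sum has $O(\ell)$ terms, so Hölder's inequality gives $\sum a_j^p\lesssim A^p\ell^{(1-p/q)_+}$.

With (6), this proves (B). ∎

## 5. Proof of (C)

In every model, $\tau(m)$ is an average of $|g_m(u)|^2$, up to the fixed factor $|U|$ in the continuous case. Hence $w_2\lesssim\tau\lesssim w_1$, uniformly over designs. With $\varepsilon_n=1$, part (A) applies with $w_1$ and part (B) applies with $w_2$.

As $\lambda=0$, the quantities $\rho_n$ and $\varrho$ depend on the weight only through $\nu$ when $\alpha=0$, and only through $\beta$ when $\alpha>0$. So under (E) all the models have the same rates.

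Suppose (E) fails. Since $w_2\lesssim w_1$, one of the following holds:

1. $\alpha_1=\alpha_2=0$ and $\nu_1<\nu_2$;
2. $\alpha_1=0<\alpha_2$;
3. $\alpha_1\alpha_2>0$ and $\beta_1<\beta_2$.

The one-point designs $u^*$ and $u_*$ have $\tau\asymp w_1$ and $\tau\asymp w_2$, respectively. For $\alpha>0$, the bounds in (A) and (B) are both of order $(\ln n)^{-2s^*/\beta}$. For $\alpha=0$, both are $n^{-\kappa(\nu)+o(1)}$, where
$$
\kappa(\nu)=\min\Big\{\frac{2s}{2s+2\nu+1},\ \frac{s^*}{s^*+\nu}\Big\},
$$
because the first entry is the smaller exactly when $d<0$.

The function $\kappa$ is positive and strictly decreasing. So in each of the three cases, the upper bound at $u^*$ is of smaller order than the lower bound at $u_*$. In cases 1 and 2 the gap is a power of $n$. The rate therefore depends on the design. ∎

This completes the proof of the theorem.

## 6. A complement on aliasing

The discrete model is introduced in [1] as observations of $(f*g)(u_l,t)$, for $t\in\{1/N,\dots,1\}$, with independent standard Gaussian errors. It is then identified with the Fourier model of Section 2, which omits aliasing. The argument above also shows what holds if aliasing is retained.

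**Part (A) holds for every $N$.** Formula (1) now holds with $I(h)=\sum_{l,t}|(h*g)(u_l,t)|^2$. Bessel's inequality, applied to the part of $g(u,t-\cdot)$ with frequencies in $C_j$, gives
$$
\sum_i|(\psi_{ji}*g)(u,t)|^2\le\sum_{m\in C_j}|g_m(u)|^2.
$$
Thus $\sum_iI(\psi_{ji})\le|C_j|I_j\le3\cdot2^jI_j$, and at least half of the wavelets satisfy $I(\psi_{ji})\le6I_j$. Lemma 1 with $D=2^{j-1}$ yields (5) again.

**Part (B) needs a condition on $N$.** If $N=1$ and $g$ does not depend on $u$, the data involve only one linear functional of $f$, and no estimator is consistent. A sufficient condition is
$$
N>2^{J+1},\qquad\tau(m')\lesssim\tau(m)\quad\text{for }|m|\le2^J,\ |m'|\ge N/2. \tag{7}
$$

Indeed, $\hat f$ uses only the frequencies $|m|\le2^J<N/2$. At these frequencies the noise has the same law as before, and $F_m$ acquires a bias $\delta_m$. By Cauchy–Schwarz over the channels and (7), $|\delta_m|\lesssim\sum_{k\ne0}|f_{m+kN}|$. Let $\delta$ be the trigonometric polynomial with these coefficients, and fix $1/2<\sigma<s^*$. Cauchy–Schwarz over $k$ gives
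$$
\|\delta\|^2\lesssim N^{-2\sigma}\sum_{|m|\ge N/2}|m|^{2\sigma}|f_m|^2\lesssim N^{-2s^*}.
$$
The last step sums dyadically the bound $\sum_{|m|\ge x}|f_m|^2\lesssim x^{-2s^*}$, which follows from (3).

Now apply (6) to $f+\delta$, and use $\sum_jQ_j(f+\delta)\le2\sum_jQ_j(f)+2\|\delta\|^2$. Up to constants, the only new term in the risk is $N^{-2s^*}\le2^{-2Js^*}\lesssim\rho_n\ell^\varrho$. So (B) holds under (7).

**Part (C) holds for designs with $N/2^J\to\infty$.** Under (E), such designs satisfy (7). The two one-point designs used for necessity have $N=n$ and also satisfy (7). The proof in Section 5 therefore applies unchanged.
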